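\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\SFH}{SFH}
\DeclareMathOperator{\SFC}{SFC}
\DeclareMathOperator{\EH}{EH}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\id}{Id}
\newcommand{\BSA}{\widehat{\mathrm{BSA}}}
\newcommand{\BSD}{\widehat{\mathrm{BSD}}}
\newcommand{\BSAA}{\widehat{\mathrm{BSAA}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HD}{\mathcal{H}}
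\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\SZ}{\mathcal{Z}}
\newcommand{\TW}{\mathcal{TW}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\te}{\tilde e}

\begin{document}

\title[Equivalence of Join and Cobordism Maps]{Equivalence of Join and Cobordism Maps in Sutured Floer Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Zarev's conjecture that his join map on sutured Floer homology is the map induced by a pair-of-pants cobordism. In particular, his gluing pairing is the contact gluing map of Honda, Kazez, and Mati\'c, for every dividing set and on all classes. Both identifications are equalities of maps between the natural sutured Floer groups. This strengthens a theorem of Leigon and Salmoiraghi and proves their conjecture on general dividing sets.
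\end{abstract}

\maketitle

\section{Introduction}

Much of the usefulness of sutured Floer homology\footnote{We work over $\F=\F_2$, and all sutured manifolds are balanced.} comes from the maps it assigns to cut-and-paste operations. To a proper inclusion $(M,\Gamma)\subset(M',\Gamma')$ with no isolated components and a compatible contact structure $\xi$ on the complement, Honda, Kazez, and Mati\'c \cite{HKM08} associate the \emph{HKM map}
\[
\Phi_\xi:\SFH(-M,-\Gamma)\to\SFH(-M',-\Gamma'),
\]
which respects the contact class $\EH$ of \cite{HKM09}. Juh\'asz \cite{Juh16} combined these maps with four-dimensional handle maps to assign a map $F_\X$ to every cobordism $\X$ of sutured manifolds. Juh\'asz and Zemke \cite{JZ20} later expressed the HKM map in terms of contact handles, and showed that holomorphic triangle counts are cobordism maps.

Zarev \cite{Zar10} constructed a third kind of map by algebraic means. If a partially sutured manifold $\W$ embeds in a sutured manifold $Y_1$ and its mirror embeds in $Y_2$, then one can remove both copies and glue the complements to form the \emph{join} $Y_1\Cup_\W Y_2$. Using bordered sutured theory, he defined a \emph{join map}
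\[
\Psi_\W:\SFH(Y_1)\otimes\SFH(Y_2)\to\SFH(Y_1\Cup_\W Y_2).
\]
When $\W$ is a collar of a subsurface $F$ of the boundary, the join is a gluing along $F$, and the join map is his \emph{gluing map} $\Psi_F$. Zarev announced that $\Psi_F$ is an HKM map, in a sequel which to our knowledge has not appeared. He conjectured that the general join map is equivalent to the map of a pair-of-pants cobordism \cite[Section 1.2]{Zar10}.

Leigon and Salmoiraghi \cite{LS20} compared the gluing map with the HKM map when one input is a contact class and the dividing set on $F$ is \emph{disk-decomposable}, meaning that its invariant neighborhood has a product disk decomposition. They proved that $\Psi_{\xi''}=\Psi_{-F}(\EH(\xi'')\otimes\,\cdot\,)$ then agrees with an HKM map after composing on both sides with some graded isomorphisms. They asked whether these isomorphisms can be taken to be identity maps \cite[Remark 1.2]{LS20}. They also conjectured that the functorial properties of $\Psi_{\xi''}$ persist for all tight dividing sets \cite[Remark 4.4]{LS20}. Since then, Min and Varvarezos \cite{MV24} have used Zarev's work to define and pair contact classes in bordered sutured modules. In the setting of closed parametrized surfaces, Cohen \cite{Coh23} has proved that composition of morphisms of bordered modules is a pair-of-pants map on $\widehat{\mathrm{HF}}$.

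Our main result is Zarev's conjecture for arbitrary joins. The cobordism $\X(\W)$ is described in Definition~\ref{def:cob}, and the representative of $\Psi_\W$ that we use is fixed in Section~\ref{sec:joinmap}.

\begin{maintheorem}\label{thm:main}
Let $\W$ be any partially sutured manifold which embeds in $Y_1$ and whose mirror embeds in $Y_2$. For every choice of arc diagram and of nice bordered sutured diagrams,
\[
\Psi_\W=F_{\X(\W)}:\SFH(Y_1)\otimes\SFH(Y_2)\to\SFH(Y_1\Cup_\W Y_2).
\]
\end{maintheorem}

Taking $\W$ to be a collar removes all three restrictions from the theorem of Leigon and Salmoiraghi: the dividing set is arbitrary, both inputs are arbitrary, and no isomorphisms intervene.

\begin{maintheorem}\label{thm:gluing}
Let $(M',\Gamma')$ be obtained by convex gluing of $(M'',\Gamma'')$ and $(M,\Gamma)$ along a sutured surface $F$ with any dividing set. Then
\[
\Psi_{-F}:\SFH(-M'',-\Gamma'')\otimes\SFH(-M,-\Gamma)\to\SFH(-M',-\Gamma')
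\]
is the HKM map of the inclusion $M''\sqcup M\subset M'$, where the complement carries the invariant contact structure on a neighborhood of $F\cup\partial M'$. Moreover, let $\xi''$ be a compatible contact structure on $M''$, and let $\xi=\xi''\cup_F\xi_\Gamma$, where $\xi_\Gamma$ is the invariant contact structure on $\partial M\times I$. Then $\Psi_{\xi''}=\Phi_\xi$.
\end{maintheorem}

The proof of Theorem~\ref{thm:main} has two halves. We first assemble the three bordered diagrams that define the join into one Heegaard triple, and show that its triangle count is Zarev's formula, generator by generator. By the theorem of Juh\'asz and Zemke, this count is a cobordism map. We then show that the cobordism differs from $\X(\W)$ by explicit handle attachments. The contact structures are matched by confining their difference to a product sutured manifold, where tight contact structures are unique.

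\begin{remark}
The transpose of the join map is a composition of morphisms, so Theorem~\ref{thm:main} is a sutured analogue of Cohen's theorem, and we follow his general plan of passing through a Heegaard triple. The idea of computing the bordered algebra by triangles, and of controlling them by an Euler measure with adapted angles, comes from Auroux \cite{Aur10}; see also \cite{Sar11,LMW08}. Our triple is different from the one used by Cohen. The contact structure on the side of the cobordism, which produces the HKM map, has no counterpart in his setting.
\end{remark}

\begin{remark}\label{rmk:nat}
Zarev shows that the join map is well defined up to the homotopy equivalences which relate bordered invariants of different diagrams. Thus Theorem~\ref{thm:main} gives his conjecture, as an equivalence, for all admissible diagrams. Nice diagrams are used to turn the equivalence into an equality. We neither prove nor use naturality of the bordered modules themselves.
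\end{remark}

Three consequences are proved in Section~\ref{sec:app}. The first concerns naturality.

\begin{corollary}\label{cor:nat}
As a map between the natural sutured Floer groups, $\Psi_\W$ is independent of the arc diagram and of the nice diagrams. It commutes with diffeomorphisms of the data $(Y_1,Y_2,\W)$.
\end{corollary}

The second contains the conjecture of Leigon and Salmoiraghi.

\begin{corollary}\label{cor:laws}
The following equalities hold for all dividing sets.
\begin{enumerate}
\item If $\xi_\gamma$ is the invariant contact structure on $F\times I$, then $\Psi_{\xi_\gamma}=\id$.
\item If $\zeta$ is a compatible contact structure on $M$, then $\Psi_{\xi''}(\EH(\zeta))=\EH(\xi''\cup_F\zeta)$.
\item If $(M_1,\xi_1)$ is glued to $(M_2,\xi_2)$, and $M_2$ to $M$, along disjoint sutured surfaces, then $\Psi_{\xi_1\cup\xi_2}=\Psi_{\xi_1}\circ\Psi_{\xi_2}$.
\end{enumerate}
\end{corollary}

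The third covers all inclusions. If $M'\setminus\Int M$ has isolated components, that is, components disjoint from $\partial M'$, then the HKM map is defined by first removing a standard contact ball from each of them. Write $M'_\circ$ for the result.

\begin{corollary}\label{cor:all}
For every proper inclusion $(M,\Gamma)\subset(M',\Gamma')$ and compatible contact structure $\xi$, there is a decomposition $M'_\circ=M''\cup_FM$ and a contact structure $\xi''$ on $M''$ with $\Phi_\xi=\Psi_{\xi''}$.
\end{corollary}

\subsection*{Organization}
Sections~\ref{sec:cob} and~\ref{sec:bordered} state the results we use about cobordism maps and about the join map. In Section~\ref{sec:triangles} we identify the join map with a triangle count; see Proposition~\ref{prop:count}. In Section~\ref{sec:proof} we analyze the corresponding cobordism and prove Theorem~\ref{thm:main}. Theorem~\ref{thm:gluing} and the corollaries are proved in Section~\ref{sec:app}.

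\section{Background on Sutured Cobordism Maps}\label{sec:cob}

We often omit sutures from the notation. For $Y=(Y,\Gamma)$ we write $-Y=(-Y,-\Gamma)$, and $\overline Y=(-Y,\Gamma)$ for the mirror. The group $\SFH(Y)$ is the natural invariant of \cite{JTZ21}.

In a diagram $(\Sigma,\ba,\bb)$, a region which meets the sutures is a \emph{suture region}. We write $\Sigma[\ba]$ for $\Sigma$ compressed along $\ba$, so that $R_-=\Sigma[\ba]$ and $R_+=\Sigma[\bb]$. The $\alpha$-part of the oriented boundary of a domain from $\bx$ to $\by$ runs from $\bx$ to $\by$. Accordingly, two opposite quadrants at each intersection point are \emph{outgoing} and the other two are \emph{incoming}. If a circle meets a small translate of itself in two points, we label these so that both thin bigons go from $\theta^+$ to $\theta^-$.

\subsection{Cobordisms and handle maps}
A cobordism from $Y_0$ to $Y_1$ is a four-manifold $X$ with corners and with $\partial X=-Y_0\cup\partial_vX\cup Y_1$, together with a contact structure on the \emph{vertical boundary} $\partial_vX$ whose dividing set is the union of the sutures. Contact handles are always attached to $-Y$, so that they induce maps on $\SFH(Y)$. We use the following facts from \cite{HKM08,Juh16,JZ20}.

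\begin{enumerate}
\item[(F1)] The assignment $\X\mapsto F_\X$ is a functor which is invariant under diffeomorphisms and takes disjoint unions to tensor products. If $X$ is a product on the union of $Y_0$ and the vertical boundary, then $F_\X$ is the HKM map of that inclusion. The HKM map preserves $\EH$, and the map for $\emptyset\subset M$ sends $1$ to the contact class.
\item[(F2)] Contact $0$- and $1$-handles add disks and bands to $\Sigma$, and their maps are the identity on generators. Suppose a contact $2$-handle is attached along $\lambda_-\cup\lambda_+$, with $\lambda_\pm\subset R_\pm$. It adds a band to $\Sigma$, together with curves $\alpha_0\supset\lambda_-$ and $\beta_0\supset\lambda_+$ which meet in the band at one point $c$. The outgoing quadrants at $c$ lie in suture regions, and the map is $\bx\mapsto\bx\times c$.
\item[(F3)] A four-dimensional $1$-handle adds a tube with feet in suture regions, carrying a circle and its translate. Its map is $\bx\mapsto\bx\times\theta^+$. A $3$-handle removes such a tube, and its map sends $\bx\times\theta^-$ to $\bx$ and $\bx\times\theta^+$ to $0$.
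\item[(F4)] Let $B$ be the ball with one suture. The four-ball, regarded as a cobordism from $B$ to $\emptyset$ with a tight ball as vertical boundary, induces the identity of $\F$. Indeed, its map is defined by moving a standard ball from the vertical to the outgoing boundary, which gives the trivial cobordism.
\end{enumerate}

We also need two facts about tight contact structures. A dividing set on a surface is \emph{boundary-parallel} if it consists of arcs that cut off disjoint half-disks.

\begin{enumerate}
\item[(F5)] A product sutured manifold has a unique tight contact structure up to isotopy, and its contact class is non-zero. Gluing along a convex surface with boundary-parallel dividing set preserves non-vanishing of the contact class \cite[Theorem 6.2]{HKM09}. In particular, the result of gluing tight products in this way is tight.
\end{enumerate}

\subsection{The join cobordism}
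Let $\W$ be a partially sutured manifold with underlying manifold $W$. Then $\partial W=F\cup G$, where $F$ has no closed components and $G$ carries a dividing set $\gamma$ that meets every component of $\partial F=\partial G$. Suppose that
\[
Y_1=\U\cup_F\W,\qquad Y_2=\overline\W\cup_F\V.
\]
The arcs $\partial\gamma\times[-1,1]$ cut $\partial F\times[-1,1]$ into squares. A \emph{twisting slice} is $F\times[-1,1]$ with one diagonal of each square as its sutures, all slanting the same way. The two directions give $\TW_+$ and $\TW_-$, and the join is
\[
Y_1\Cup_\W Y_2=\U\cup\TW_+\cup\V.
\]

\begin{definition}\label{def:cob}
The \emph{join cobordism} $\X(\W)$ from $Y_1\sqcup Y_2$ to $Y_1\Cup_\W Y_2$ has underlying manifold
\[
(Y_1\times[0,1])\cup(W\times[-1,1])\cup(Y_2\times[0,1]),
\]
where the ends of $W\times[-1,1]$ are attached to the copies of $W$ in $Y_1\times\{1\}$ and $Y_2\times\{1\}$. Its vertical boundary
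\[
(\partial Y_1\times[0,1])\cup(G\times[-1,1])\cup(\partial Y_2\times[0,1])
\]
is the convex gluing of the invariant contact structures on the three pieces.
\end{definition}

Because contact structures are attached to $-Y_1\sqcup-Y_2$, edge rounding produces the positive twist on the outgoing end; see \cite[Section 2.2]{Zar10} and \cite[Section 3.2]{LS20}. Definition~\ref{def:cob} makes precise the pair of pants in Zarev's conjecture.

Now let $\T=(\Sigma,\ba,\bd,\bb)$ be an admissible balanced triple diagram, with sutured manifolds $Y_{\alpha\delta}$, $Y_{\delta\beta}$, and $Y_{\alpha\beta}$. The compression body $C_\delta$ determined by $\bd$ is half of $Y_{\alpha\delta}$, and its mirror is half of $Y_{\delta\beta}$. Isotope it so that it meets the boundary in $R_\delta=\Sigma[\bd]$ \emph{with tabs}. This means that we remove a thin collar from $R_\delta$ and add small disks reaching across the sutures, at least one for each component of $\partial R_\delta$. The dividing set on this surface is boundary-parallel, and the join along $C_\delta$ is $Y_{\alpha\beta}$.

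The cobordism $\X(C_\delta)$ is the triangle cobordism of $\T$, in the form in which it is decomposed in \cite[Section 7]{JZ20}. Contact $1$- and $2$-handles first glue $Y_{\alpha\delta}$ to $Y_{\delta\beta}$ along $R_\delta$, and four-dimensional handles then remove the resulting double of $C_\delta$.

\begin{theorem}[{Juh\'asz--Zemke \cite[Theorem 1.2 and Section 7]{JZ20}}]\label{thm:JZ}
The map
\[
F_\T:\SFC(\Sigma,\ba,\bd)\otimes\SFC(\Sigma,\bd,\bb)\to\SFC(\Sigma,\ba,\bb)
\]
which counts holomorphic triangles induces $F_{\X(C_\delta)}$ on homology.
\end{theorem}

\section{Background on the Join Map}\label{sec:bordered}

In this section we write Zarev's map as an explicit formula on generators. See \cite{Zar09,Zar10} for the general theory.

\subsection{Nice diagrams}
Parametrize $F$ by an arc diagram $\SZ$, that is, a union $Z=\bigsqcup Z_i$ of oriented intervals with matched marked points. Choose bordered sutured diagrams
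\[
\HD_U=(\Sigma_U,\ba_U,\bb_U),\qquad\HD_W=(\Sigma_W,\ba_W,\bb_W),\qquad\HD_V=(\Sigma_V,\ba_V,\bb_V)
\]
for $\U$, $\W$, and $\V$. The first two have $\alpha$-arcs, and the third has $\beta$-arcs. The mirror $\overline\W$ has the diagram $\overline\HD_W=(\Sigma_W,\bb_W,\ba_W)$. We orient $Z$ as part of $\partial\Sigma_W$, and we write $\ba_W^c$ and $\ba_W^a$ for the circles and arcs of $\ba_W$. By definition, each of the three diagrams satisfies the following condition.

\begin{enumerate}
\item[($*$)] Every component of the complement of the $\alpha$-curves, or of the complement of the $\beta$-curves, contains a suture region.
\end{enumerate}

We take the diagrams to be \emph{nice}, which is always possible \cite{Zar09}. This means that each region other than a suture region is a bigon with no side on $Z$ or a rectangle with at most one side on $Z$.

Nice diagrams are admissible. Indeed, a non-zero periodic domain with non-negative multiplicities is positive along one side of some curve. The regions along that side are then bigons and rectangles, and they fill a component which violates ($*$).

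A \emph{half-strip} in $\HD_W$ from $p$ to $q$ on a Reeb chord $[k,l]\subset Z$ is an immersed rectangle which avoids the suture regions and has the following oriented boundary. It runs along $\ba_W$ from $p$ to $k$, along $Z$ to $l$, along $\ba_W$ to $q$, and along $\bb_W$ back to $p$.

We record the shape of half-strips. Starting at a segment of $Z$ between consecutive marked points and repeatedly crossing $\beta$-edges, one passes through a \emph{row} of rectangles. By ($*$), the row ends at a suture region, so rows which start at different segments have no region in common. A half-strip has Euler measure zero, so it is a grid of rectangles. Hence it consists of the first $r$ rectangles of each row that starts on its chord, for some $r$ which we call its \emph{depth}. In particular its interior is embedded, and half-strips on chords with disjoint interiors have disjoint interiors.

Let $A$ be the algebra of $\SZ$. A basis element $a$ consists of a set of Reeb chords (the moving strands) and a set of matched pairs (the horizontal strands).

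\begin{theorem}[{Zarev \cite[Theorem 7.15]{Zar09}; compare \cite[Chapter 8]{LOT18}}]\label{thm:nice}
The module $\BSA(\HD_W)$ has no higher actions. The coefficient $\langle\bp\cdot a,\bq\rangle$ of $\bq$ in $\bp\cdot a$ counts collections of half-strips, one on each chord of $a$, with the following properties.
\begin{enumerate}
\item They run from distinct points of $\bp$ to distinct points of $\bq$. The remaining points of $\bp$ and $\bq$ agree, and the arcs which these fixed points occupy are the horizontal strands of $a$.
\item No half-strip contains a fixed point or another half-strip in its interior.
\end{enumerate}
\end{theorem}

\subsection{The Auroux--Zarev diagram}\label{sec:AZ}
Suppose that $Z_i$ has marked points $1<\dots<n$, and let
\[
T_i=\{(s,t):0\le s\le t\le n+1\}.
\]
Cut off a small piece at each vertex, and glue the hypotenuse to $Z_i\subset\partial\Sigma_W$ so that $k$ is at $(k,k)$. Let $T=\bigcup T_i$. Push each arc of $\ba_W^a$ off itself by moving both endpoints slightly backward along $Z$. The translate meets the original arc in one point $e$.

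Continue the original arc from the marked point $k$ along the line $s=k$ to the leg $t=n+1$. Continue the translate along a line just below $t=k$ to the leg $s=0$. Regard the original arcs as $\alpha$-arcs and the translates as $\beta$-arcs. In $T_i$ they cross once for each pair $k<l$, at a point which we call $(k,l)$.

The union of $T$ with a neighborhood of $\ba_W^a$ is the diagram $\HD_{AZ}$ of Auroux \cite{Aur10} and Zarev \cite{Zar10}. It is a nice diagram for $\TW_+$, and $\BSAA(\HD_{AZ})=A^\vee$. The generator $a^\vee$ consists of a point $(k,l)$ for each chord $[k,l]$ of $a$ and a point $e$ for each horizontal strand.

We will need one observation about orientations. The boundary of the small triangle $\{k\le s\le t\le l\}$ traverses $Z$ backward. It therefore arrives at $(k,l)$ along $\ba$ and leaves along $\bb$, so the quadrant at $(k,l)$ which faces the hypotenuse is incoming. In the same way, the thin quadrants at each point $e$ are incoming. This distinguishes $\HD_{AZ}$ from its mirror, whose bimodule is $A$.

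\subsection{The join map}\label{sec:joinmap}
The diagrams
\[
\HD_1=\HD_U\cup\HD_W,\qquad\HD_2=\overline\HD_W\cup\HD_V,\qquad\HD_J=\HD_U\cup\HD_{AZ}\cup\HD_V
\]
are nice diagrams for $Y_1$, $Y_2$, and $Y_1\Cup_\W Y_2$. Here $\Sigma_U$ is attached to the legs $t=n+1$ and $\Sigma_V$ to the legs $s=0$. For nice diagrams the pairing theorem is an isomorphism of complexes which is the identity on generators \cite{LOT18,Zar09}. With $L=\BSA(\HD_W)$, it identifies the three complexes with
\[
\BSD(\HD_U)\boxtimes L,\qquad L^\vee\boxtimes\BSD(\HD_V),\qquad\BSD(\HD_U)\boxtimes A^\vee\boxtimes\BSD(\HD_V),
\]
where we suppress the passage between left and right modules.

Zarev defines $\Psi_\W$ to be induced by $\id\boxtimes\nabla\boxtimes\id$, where $\nabla:L\otimes L^\vee\to A^\vee$ is dual to the action of $A$ on $L$. The higher terms of $\nabla$ are dual to higher actions, so they vanish by Theorem~\ref{thm:nice}. Thus $\Psi_\W$ is induced by the chain map $\psi_\W:\SFC(\HD_1)\otimes\SFC(\HD_2)\to\SFC(\HD_J)$ given by
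\begin{equation}\label{eq:join}
\psi_\W\big((\bu,\bp)\otimes(\bq,\bv)\big)=\sum_a\langle\bp\cdot a,\bq\rangle\,(\bu,a^\vee,\bv).
\end{equation}

Each choice of nice diagrams therefore gives a definite map between the natural sutured Floer groups. The way in which $\HD_{AZ}$ is placed in $\TW_+$ causes no ambiguity. A diffeomorphism of $\TW_+$ which fixes both ends and preserves the sutures can be isotoped to fix the whole boundary. It is then isotopic to the identity, because $F\times[-1,1]$ is a union of handlebodies.

\section{The Join Map as a Triangle Count}\label{sec:triangles}

In this section we realize \eqref{eq:join} by holomorphic triangles.

\subsection{The triple diagram}
Let $\Sigma=\Sigma_U\cup T\cup\Sigma_W\cup\Sigma_V$, glued along the three sides of each $T_i$. Primes will denote small translates. A translated circle meets the original twice, and a translated arc is as in Section~\ref{sec:AZ}. Define $\T=(\Sigma,\ba,\bd,\bb)$ by the following table, with the arcs joined into circles through $T$.
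\[
\begin{array}{c|ccc}
&\Sigma_U&\Sigma_W&\Sigma_V\\\hline
\ba&\ba_U&\ba_W&\ba_V\\
\bd&\bb_U'&\bb_W&\ba_V'\\
\bb&\bb_U&\ba_W'&\bb_V
\end{array}
\]
Since $Y_1$ and $Y_2$ are balanced, each family has $d=|\bb_U|+|\bb_W|+|\ba_V|$ circles. By ($*$), $\T$ is a balanced triple. We call the narrow area between a curve and its translate a \emph{thin strip}.

The triple is admissible. Given a periodic domain with non-negative multiplicities, collapse the thin strips in $\Sigma_U$. This gives a non-negative periodic domain of $\HD_U$, which must vanish. What remains in each thin strip is a multiple of the difference of two bigons, so it vanishes too. The same holds in $\Sigma_V$. Now no curve through $T$ appears in the boundary of the domain, so it vanishes on $T$, and the same argument applies in $\Sigma_W$.

We identify intersection points with their translates. Then $(\Sigma,\ba,\bd)$ is $\HD_1$ together with $(\Sigma_V,\ba_V,\ba_V')$, and $(\Sigma,\bd,\bb)$ is $\HD_2$ together with $(\Sigma_U,\bb_U',\bb_U)$. Let $\Theta_V$ and $\Theta_U$ consist of the points $\theta^+$ in these added parts.

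The diagram $(\Sigma,\ba,\bb)$ is $\HD_J$ together with the rest of $\Sigma_W$, which carries the circles $\ba_W^c$ and their translates. Let $\Theta_W^-$ consist of the points $\theta^-$ on these circles. Let $\pi:\SFC(\Sigma,\ba,\bb)\to\SFC(\HD_J)$ take the coefficient of $\Theta_W^-$.

All three diagrams are nice, so changing the almost complex structure induces the identity on their complexes. The identifications of translates come from isotopies of the surface, so they induce the canonical isomorphisms of \cite{JTZ21}.

\begin{proposition}\label{prop:count}
For almost complex structures close to a symmetric one,
\[
\pi\,F_\T\big((\bu,\bp,\Theta_V)\otimes(\Theta_U,\bq,\bv)\big)=\psi_\W\big((\bu,\bp)\otimes(\bq,\bv)\big).
\]
\end{proposition}

For the rest of this section, fix $\bx=(\bu,\bp,\Theta_V)$ and $\by=(\Theta_U,\bq,\bv)$, and let $\bz$ be a generator of $(\Sigma,\ba,\bb)$ which contains $\Theta_W^-$.

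\subsection{An index formula}
We assign a formal angle to every quadrant. Where a curve crosses its translate, the two thin quadrants get angle $0$ and the other two get $\pi$. At a point $(k,l)\in T$, the quadrant facing the hypotenuse and its opposite get $0$, and the other two get $\pi$. All remaining quadrants get $\pi/2$. For a polygonal region $D$ with angles $\vartheta_i$, put
\[
\te(D)=1-\frac1{2\pi}\sum_i(\pi-\vartheta_i),
\]
and extend linearly to domains. The usual Euler measure $e(D)$ is obtained by taking every angle to be $\pi/2$.

\begin{lemma}\label{lem:positive}
Every region $D$ which is not a suture region has $\te(D)\ge0$.
\end{lemma}

\begin{proof}
We check that the exterior angles of $D$ sum to at most $2\pi$. Suppose first that $D$ misses $T$. If it is a piece of a thin strip, then each of its two ends contributes $\pi$. Otherwise it is a bigon or rectangle of one of the nice diagrams, possibly with extra corners of angle $\pi$, which contribute nothing.

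Any other $D$ is a cell of some $T_i$, continued across each of its edges on $\partial T_i$ by a rectangle of a nice diagram or by the end of a thin strip. Each continuation contributes $\pi$. The upper left and lower right corners of the cell contribute $\pi$ each, and its other corners contribute $0$. The lower right corner is missing exactly when the cell meets the hypotenuse. The upper left corner is missing exactly when the cell meets a leg, and a cell which meets both legs lies in a suture region. So each missing corner is replaced by one continuation, and the sum is $2\pi$.
\end{proof}

The \emph{angle} of a corner of a polygon will mean the angle of the outgoing quadrants at an input, and of the incoming quadrants at the output. At a crossing with angles $\vartheta,\pi-\vartheta,\vartheta,\pi-\vartheta$ and multiplicities $n_1,\dots,n_4$, the contribution to $\te-e$ is
\[
\tfrac1{2\pi}(\vartheta-\tfrac\pi2)(n_1-n_2+n_3-n_4).
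\]
This vanishes except at the corners of a domain. Hence
\begin{equation}\label{eq:te}
\te=e+\frac1{2\pi}\sum_{\text{corners}}\Big(\vartheta-\frac\pi2\Big).
\end{equation}

Consider a class $\phi\in\pi_2(\bx,\by,\bz)$. Its corners at $\Theta_U$, $\Theta_V$, and $\Theta_W^-$ have angle $0$. By Section~\ref{sec:AZ}, so do its corners at points $e$ and $(k,l)$. The other corners are $\bu$, $\bp$, $\bq$, $\bv$, and the points of $\bz$ in $\Sigma_U$ and $\Sigma_V$. There are $2d$ of these, and they are right angles. The $3d$ angles therefore sum to $\pi d$, and $\te(\phi)=e(\phi)-d/4$.

The index formula for triangles \cite{Sar11} reads $\mu(\phi)=\iota(\phi)+2e(\phi)-d/2$, where $\iota$ is the intersection number with the diagonal of $\Sym^d(\Sigma)$. It becomes
\begin{equation}\label{eq:index}
\mu(\phi)=\iota(\phi)+2\te(\phi).
\end{equation}

Fix a complex structure $j$ on $\Sigma$, and let $\Delta$ be the standard triangle. An immersed triangle in $\Sigma$ with convex corners has a unique holomorphic parametrization $\Delta\to\Sigma$. We say that two such triangles \emph{collide} if their parametrizations agree at some point of $\Delta$.

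\begin{lemma}\label{lem:tuples}
For almost complex structures close to $\Sym^d(j)$, the coefficient of $\bz$ in $F_\T(\bx\otimes\by)$ counts the $d$-tuples of immersed triangles with convex corners at $\bx,\by,\bz$ which avoid the suture regions and do not collide.
\end{lemma}

\begin{proof}
Let $\mu(\phi)=0$, and consider a possibly broken $\Sym^d(j)$-holomorphic representative of $\phi$. There are no bubbles, since these would meet suture regions. Each piece has $\iota\ge0$ by positivity of intersections, and $\te\ge0$ by Lemma~\ref{lem:positive}. Both quantities are additive, so by \eqref{eq:index} they vanish on each piece. Thus each piece misses the diagonal, and is a $d$-tuple of holomorphic polygons in $\Sigma$, each with $\te=0$.

By \eqref{eq:te} and the Riemann--Hurwitz formula, a non-constant $m$-gon with angles $\vartheta_i$ satisfies
\begin{equation}\label{eq:RH}
\te\ge1-\frac m2+\frac1{2\pi}\sum_i\vartheta_i,
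\end{equation}
with equality exactly when it is immersed with convex corners. So a non-constant bigon has both angles $0$. An outgoing quadrant has angle $0$ only at a point $\theta^+$, and the bigon must run from there to the corresponding $\theta^-$.

If such a bigon broke off, the triangular piece would have a corner of angle $\pi$ in place of one of angle $0$. Summing \eqref{eq:RH} over its $d$ triangles would then give $\te>0$. Hence the representative is unbroken. Its angles sum to $\pi d$, so equality holds in \eqref{eq:RH} for each of its triangles.

Conversely, a tuple as in the statement has $\iota=\te=0$, and so has index zero. It is a regular point of its moduli space, because immersed triangles are regular and $\Sym^d(\Sigma)$ is locally a product away from the diagonal. As there are no broken representatives, Gromov compactness shows that a small perturbation of $\Sym^d(j)$ does not change the count.
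\end{proof}

\subsection{Triangle counts}
Call a triangle \emph{thin} if it is the part of a thin strip between a point $\theta^\pm$ or $e$ and a curve crossing the strip. A half-strip on $[k,l]$ determines a \emph{wide} triangle: move its side through $l$ onto the translated arc, and attach the small triangle $\{k\le s\le t\le l\}$.

\begin{lemma}\label{lem:shape}
In a tuple as in Lemma~\ref{lem:tuples}, each triangle is thin or wide.
\end{lemma}

\begin{proof}
Suppose that the $\delta$-side of a triangle lies on $\bb_U'$. Then it has a corner in $\Theta_U$, where it fills a thin quadrant. Follow the thin strip away from this corner. Its cross-segments lift to arcs in $\Delta$ joining the $\delta$-edge to the $\beta$-edge, until one of these edges ends. This happens before the strip closes up, because the two edges meet only at their common vertex. By convexity, the $\alpha$-edge then runs across the strip and closes the triangle. So the triangle is thin. The same argument applies when the $\delta$-side lies on $\ba_V'$.

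These thin triangles use all the circles of $\bb_U$ and $\ba_V$. Every other triangle has its $\delta$-side on $\bb_W$, and the part of its boundary in $\Sigma_U$ lies on $\ba_U$. Its multiplicity is thus constant on each component of $\Sigma_U\setminus\ba_U$, and is zero there by ($*$). It misses $\Sigma_V$ for the same reason, so it lies in $\Sigma_W\cup T$.

If its output is a point $\theta^-$ or $e$, then its sides stay in $\Sigma_W$, because $T$ contains no $\delta$-curves. The first argument shows that it is thin. If its output is $(k,l)$, then its boundary crosses $Z$ exactly twice, at $k$ and next to $l$. The preimage of $Z$ is then a single arc. This arc cuts the triangle into the small triangle and an immersed rectangle, and the rectangle becomes a half-strip when the thin strips are collapsed.
\end{proof}

\begin{lemma}\label{lem:collide}
Consider two thin or wide triangles, with corners among $\bx,\by,\bz$ and with no curve in common. They collide exactly in the following cases.
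\begin{enumerate}
\item One is wide, and the other is thin with its point of $\bp$ in the interior of the half-strip.
\item Both are wide, and one half-strip lies inside the other.
\end{enumerate}
\end{lemma}

\begin{proof}
The two parametrizations differ at every point of $\partial\Delta$, and their graphs intersect positively. So they collide exactly when the intersection number of the graphs is non-zero. This number is invariant under homotopies through pairs of maps which differ at every point of $\partial\Delta$.

Two thin triangles lie in disjoint strips. A thin triangle in $\Sigma_U$ or $\Sigma_V$ is disjoint from every wide triangle. A thin triangle in $\Sigma_W$ can be shrunk within its strip to the constant map at its point $p\in\bp$, keeping its $\delta$-edge on its $\delta$-curve. This homotopy is allowed, because the other triangle uses none of its three curves. The intersection number is therefore the multiplicity of the other triangle at $p$. This gives (1).

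For two wide triangles, first isotope the translated arcs back onto the original ones. The $\beta$-curves remain disjoint from each other, so this homotopy is allowed. If the chords have disjoint interiors, the two triangles now have disjoint interiors and do not collide.

If the chords $[k_1,l_1]$ and $[k_2,l_2]$ overlap, lay out $T_i$ and the rows starting on $Z_i$ in a plane. Distinct rows have no region in common, so the intersection number can be computed in this plane. The depths $r_1$ and $r_2$ are different, since the triangles use different $\delta$-curves. Straighten the $\alpha$-sides to the lines $s=k_1$ and $s=k_2$, and the $\beta$-sides to the lines $t=l_1$ and $t=l_2$, keeping the $\delta$-sides parallel to the hypotenuse. The triangles become
\[
\{s\ge k_m,\ t\le l_m,\ s-t\le r_m\},\qquad m=1,2,
\]
and we may parametrize them affinely. These parametrizations differ by a translation or a homothety with positive ratio. They agree at a point of $\Delta$ exactly when one triangle contains the other. This happens exactly when one chord is nested in the other and has the smaller depth, which gives (2).
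\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Write $\bz=(\bu',a^\vee,\bv',\Theta_W^-)$, and consider a tuple counted in Lemma~\ref{lem:tuples}. By Lemma~\ref{lem:shape}, its triangles in $\Sigma_U$ and $\Sigma_V$ are thin. Hence $\bu'=\bu$ and $\bv'=\bv$. Given these equalities, there is exactly one choice for each of those triangles.

The other triangles correspond to the circles of $\bb_W$. A thin one corresponds to a common point of $\bp$ and $\bq$, and is determined by that point. Its output is $\theta^-$ if the point lies on a circle of $\ba_W$, and is $e$ if the point lies on an arc. A wide one corresponds to a half-strip on a chord of $a$.

Thus tuples of thin and wide triangles with the given corners correspond to collections of half-strips that satisfy condition (1) of Theorem~\ref{thm:nice}. By Lemma~\ref{lem:collide}, the absence of collisions is condition (2). The count is $\langle\bp\cdot a,\bq\rangle$, in agreement with \eqref{eq:join}.
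\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

It remains to compare the cobordism of $\T$ with $\X(\W)$. We will first shrink $C_\delta$ to a compression body inside $W$, and then enlarge this compression body to $W$.

Write $G=R\cup_\gamma Q$. Here $R=\Sigma_W[\bb_W]$ is the positive region, and it meets $F$ in the arcs $Z$. The negative region $Q$ is $\Sigma_W[\ba_W^c]$ cut along $\ba_W^a$, and it meets $F$ in a union of arcs $S_-$.

Let $G_0\subset G$ be a neighborhood of $R$, with a small \emph{notch} cut across each closed component of $\gamma$. The dividing set on $G_0$ is boundary-parallel. Let $W_0\subset W$ be the compression body determined by $\bb_W$, isotoped so that it meets $\partial Y_1$ in $G_0$.

\subsection{Shrinking the compression body}
Let $C_U$ and $C_V$ be the compression bodies determined by $\bb_U$ and $\ba_V$, and put $P_U=\Sigma_U[\bb_U]$ and $P_V=\Sigma_V[\ba_V]$. Then $C_\delta$ is the union of $C_U$, $C_V$, $T\times I$, and $W_0$. Likewise, $R_\delta=P_U\cup T\cup R\cup P_V$.

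To obtain $Y_{\alpha\delta}$ from $Y_1$, attach the product $P_V\times I$ along arcs of the sutures by contact $0$- and $1$-handles. Then attach one four-dimensional $1$-handle for each circle of $\ba_V$. Call this cobordism $\E_1$. Define $\E_2$ from $Y_2$ to $Y_{\delta\beta}$ in the same way, using $P_U$ and $\bb_U$. By (F2) and (F3),
\begin{equation}\label{eq:E}
F_{\E_1}(\bu,\bp)=(\bu,\bp,\Theta_V),\qquad F_{\E_2}(\bq,\bv)=(\Theta_U,\bq,\bv).
\end{equation}

\begin{lemma}\label{lem:shrink}
The cobordisms $\X(C_\delta)\circ(\E_1\sqcup\E_2)$ and $\X(W_0)$ are equivalent.
\end{lemma}

\begin{proof}
We compare the four-manifolds, the outgoing sutures, and the contact structures in turn.

\emph{The four-manifolds.} The cobordism $\E_1$ is $Y_1\times I$ together with a copy of $C_V\times I$. The two ends of this copy form the double of $C_V$ in $Y_{\alpha\delta}$. In the composite, one end is glued to the part $C_V\times[-1,1]$ of $C_\delta\times[-1,1]$. The two pieces form a product of $C_V$ with an interval. This product is attached to the rest of the four-manifold along one end, which is $C_V\subset Y_2\times\{1\}$, and along the product of the interval with the disks where $C_V$ meets $T\times I$. It is therefore an external collar, and can be absorbed.

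The same holds for $C_U$. After that, the part of $C_\delta\times[-1,1]$ over $T$ is a collar as well. Absorbing these collars gives a diffeomorphism from the composite to $\X(W_0)$. It is the identity on the incoming end and respects the vertical boundary. It identifies the parts of $Y_{\alpha\beta}$ over $\Sigma_U$ and $\Sigma_V$ with $\U$ and $\V$ in the given way.

\emph{The sutures.} The two sets of sutures agree on $\U$ and $\V$. Between these, the sutures of $\X(W_0)$ cross $\partial G_0\times[-1,1]$ along diagonals, with the positive twist. The sutures of the composite are $\partial\Sigma$.

Orient $\partial G_0$ as $\partial\Sigma_W$. The arc of $\partial\Sigma$ at the vertex $(0,n+1)$ of $T_i$ is a diagonal over $Z_i$. It joins the sutures of $\U$ at the initial point of $Z_i$ to those of $\V$ at the terminal point. An arc of $\gamma$, extended past the vertices $(n+1,n+1)$ and $(0,0)$ at its ends, is a diagonal over the parallel arc of $\partial G_0$. It also joins $\U$ at its initial point to $\V$ at its terminal point. Near a closed component of $\gamma$, each set of sutures is a single curve parallel to that component.

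So $\partial\Sigma$ is also given by one of the two twists. Its direction is the same for all arc diagrams, and can be read off over $Z_i$. There the suture is that of $\HD_{AZ}$, which represents $\TW_+$. Hence the two sets of sutures are isotopic, and we may assume that the diffeomorphism matches them.

\emph{The contact structures.} Let $S_1$ be a neighborhood of $R_+(Y_1)$ in $\partial Y_1$, and let $S_2$ be a neighborhood of $R_-(Y_2)$ in $\partial Y_2$. Cut a notch in each $S_i$ across every suture, away from all attaching regions. The dividing set on $S_i$ is boundary-parallel, so the invariant contact manifold $S_i\times I$ is a tight product.

All attachments in either cobordism take place over $S_1\sqcup S_2$. Each vertical boundary is therefore obtained from the invariant collar $(\partial Y_1\sqcup\partial Y_2)\times I$ by gluing on a contact manifold along $S_1\sqcup S_2$. For $\X(W_0)$ and for the composite, these manifolds are respectively
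\[
H=(S_1\times I)\cup_{G_0}(S_2\times I)
\]
and
\[
H'=\big((S_1\times I)\cup(P_V\times I)\big)\cup_{R_\delta}\big((S_2\times I)\cup(P_U\times I)\big),
\]
where $R_\delta$ has tabs.

Each half of $H'$ is the tight product $R_\delta\times I$, so $H'$ is itself a product sutured manifold. Both $H$ and $H'$ are obtained by gluing tight products along a surface with boundary-parallel dividing set, so both are tight by (F5). The collars that we absorbed in the vertical boundary lie in $H'$. Our diffeomorphism thus restricts to a diffeomorphism of sutured manifolds $H'\to H$ which is the identity on $S_1\sqcup S_2$. By the uniqueness in (F5), it matches the contact structures up to isotopy.
\end{proof}

\subsection{Enlarging the compression body}

\begin{lemma}\label{lem:enlarge}
There is a cobordism $\D$ from $Y_{\alpha\beta}$ to $Y_1\Cup_\W Y_2$ such that $\X(\W)$ is equivalent to $\D\circ\X(W_0)$ and $F_\D$ is induced by $\pi$.
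\end{lemma}

\begin{proof}
We enlarge $W_0$ to $W$ in three steps, adding the same pieces in $Y_1$ and in $Y_2$. Adding a three-dimensional $2$-handle $h$ in the interior changes the join cobordism by attaching $h\times[-1,1]$. This is a four-dimensional $3$-handle, attached along the double of the core of $h$.

\emph{Step 1.} Add $2$-handles along $\ba_W^c$. The corresponding spheres in $Y_{\alpha\beta}$ are those determined by the circles of $\ba_W^c$ and their translates. By ($*$), both sides of each such pair lie in suture regions. By (F3), the $3$-handle maps take the coefficient of $\Theta_W^-$. The outgoing diagram is now $\HD_J$ with the surface $Q$ attached along the arcs $S_-$, and $Q$ carries no curves. The part of $W$ still missing is a collar of $G\setminus G_0$.

\emph{Step 2.} The surface $G\setminus G_0$ is a copy of $Q$ together with the notches. Each boundary component of $Q$ contains a notch or an arc of $S_-$. Choose a graph onto which $Q$ deformation retracts, with one vertex at each notch and at each arc of $S_-$, and with no other vertices. Let $b_1,\dots,b_m$ be the arcs dual to its edges. They cut $G\setminus G_0$ into disks, each of which contains exactly one notch or exactly one arc of $S_-$.

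For each $i$, first add a very thin collar of the band $N(b_i)\subset\partial Y_1$. This attaches $N(b_i)\times[-1,1]$ to the vertical boundary. The latter is a tight ball, attached along an annulus whose core meets the dividing set once over each end of $b_i$. So it is a contact $2$-handle, with $\lambda_-$ and $\lambda_+$ both parallel to $b_i$.

By (F2), the diagram acquires two isotopic circles which meet at $c$ and at one other point. The outgoing quadrants at $c$ lie in suture regions, so $c=\theta^-$. The rest of the collar over $N(b_i)$ is an interior $2$-handle. Adding it attaches a $3$-handle along the sphere determined by these two circles.

By (F3), the combined map is $\bx\mapsto\bx\times c\mapsto\bx$, and the combined effect on the Heegaard surface is to cut it along $b_i$. After this has been done for all $i$, the diagram is $\HD_J$, with disks attached along single arcs of its boundary, together with one separate disk for each notch.

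\emph{Step 3.} Adding the collar of a disk that contains an arc of $S_-$ amounts to an isotopy. A disk that contains a notch corresponds to a component of the outgoing end which is a ball with one suture. Its dividing set is a single arc, so adding its collar caps off that ball by the cobordism in (F4). This induces the identity.

Let $\D$ be the composite of the three steps. Its map is $\pi$, and its outgoing diagram is $\HD_J$. This diagram lies in $\U$ and $\V$ in the given way, and its position in $\TW_+$ is immaterial by Section~\ref{sec:joinmap}.
\end{proof}

\subsection{Proof of Theorem 1}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the diagram
\[
\begin{tikzcd}[column sep=large]
\SFH(Y_1)\otimes\SFH(Y_2)\arrow[r,"F_{\E_1}\otimes F_{\E_2}"]\arrow[d,"F_{\X(\W)}"']
&\SFH(Y_{\alpha\delta})\otimes\SFH(Y_{\delta\beta})\arrow[d,"F_{\X(C_\delta)}"]\\
\SFH(Y_1\Cup_\W Y_2)&\SFH(Y_{\alpha\beta}).\arrow[l,"F_\D"']
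\end{tikzcd}
\]
It commutes by Lemmas~\ref{lem:shrink} and~\ref{lem:enlarge} and (F1). The top map is given by \eqref{eq:E}. The right map is induced by $F_\T$, by Theorem~\ref{thm:JZ}. The bottom map is induced by $\pi$. By Proposition~\ref{prop:count}, the composite of these three chain maps is $\psi_\W$. Hence $F_{\X(\W)}=\Psi_\W$.
\end{proof}

\section{Applications}\label{sec:app}

We begin with the case in which $\W$ is a collar.

\begin{proof}[Proof of Theorem~\ref{thm:gluing}]
Apply Theorem~\ref{thm:main} with $Y_1=-M''$ and $Y_2=-M$, taking $W$ to be a collar of $F$ in $Y_1$. Then $G$ is a copy of $F$, and $W\times[-1,1]$ is a collar of $G\times[-1,1]$. So the four-manifold of $\X(\W)$ is a product on the union of its incoming and vertical boundaries. By (F1), its map is the HKM map of $M''\sqcup M\subset M'$. There are no isolated components, since $F$ has no closed components. This proves the first statement.

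For the second, factor the inclusion $M\subset M'$ through the disjoint union of $M''$ and $M\cup(\partial M\times I)$. By (F1), the map for the first inclusion is $y\mapsto\EH(\xi'')\otimes y$. The map for the second is $\Psi_{-F}$, by what we have just proved. The composition law gives
\[
\Phi_\xi(y)=\Psi_{-F}(\EH(\xi'')\otimes y)=\Psi_{\xi''}(y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nat}]
The cobordism $\X(\W)$ does not involve an arc diagram or Heegaard diagrams. A diffeomorphism of the data $(Y_1,Y_2,\W)$ induces a diffeomorphism of join cobordisms. Now apply Theorem~\ref{thm:main} and (F1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:laws}]
By Theorem~\ref{thm:gluing}, each map in the statement is an HKM map. The contact manifold $\xi_\gamma\cup_F\xi_\Gamma$ is an invariant collar of $\partial M$, so (1) is the identity law for HKM maps. Statement (2) is preservation of the contact class. In (3), both sides attach the same contact manifold to $\partial M$, up to invariant collars, so the equality is the composition law.
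\end{proof}

\begin{remark}
No tightness hypothesis is needed in (1). If $\xi_\gamma$ is overtwisted, then $\EH(\xi_\gamma)=0$, and (1) says that $\SFH(-M,-\Gamma)=0$. This is the familiar vanishing caused by a contractible suture on a boundary component that carries other sutures.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Every component of $C=M'_\circ\setminus\Int M$ meets $\partial M'_\circ$. For each component of $\partial M$, choose a Legendrian arc in $C$ from a suture on that component to a suture of $M'_\circ$. We may take these arcs to be disjoint. Let $(M'',\xi'')$ be the complement in $(C,\xi)$ of their standard neighborhoods, and let $F=M''\cap\partial M$. This is a sutured surface, since it is $\partial M$ with one disk on the sutures removed from each component.

The manifold $C\cup(\partial M\times I)$ is recovered from $M''\cup_F(\partial M\times I)$ by replacing the standard neighborhoods. Each is a tight ball attached along a disk with one dividing arc, so replacing it does not change the contact manifold up to isotopy. Thus $M'_\circ=M''\cup_FM$ and $\xi=\xi''\cup_F\xi_\Gamma$. Theorem~\ref{thm:gluing} now gives $\Phi_\xi=\Psi_{\xi''}$.
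\end{proof}

\end{document}
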